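\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[T1]{fontenc}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{\textbf{A relation between isometric and isotensional dissipation in single-molecule stretching}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how the entropy production of a slowly stretched chain molecule depends on whether its length or its tension is controlled. For a chain of $N$ anharmonic bonds, which may be finitely extensible or bistable, we calculate both friction coefficients beyond the thermodynamic limit and prove a bound on the remainder. When the drag of the solvent dominates, their ratio is $1+B/N$ to first order. The number $B$ is non-negative, does not depend on the friction matrix of the chain, and follows from the equilibrium force-extension curve alone. Force control thus dissipates more than length control. The excess is the cost of changing the width of the distribution of lengths. For a free-draining chain with bead friction $\gamma$, the difference of the two coefficients does not vanish as the chain grows, but tends to $\gamma B/3$. These results turn the ensemble dependence of single-molecule friction into a prediction without adjustable parameters.
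\end{abstract}

\section{Introduction}

The properties of a macroscopic body do not depend on which member of a pair of conjugate variables is controlled. For a small system they do, and each set of environmental variables has its own thermodynamics \cite{Hill}. A stretched polymer is the standard example. One may prescribe its end-to-end distance, in an isometric experiment, or the force on its end, in an isotensional one, and the two force-extension curves differ \cite{Keller}. At equilibrium this difference is well understood \cite{Suzen}, \cite{Manca}, \cite{Everaers}. As in the formula of Lebowitz, Percus and Verlet \cite{LPV}, its leading term can be written with derivatives of the equation of state.

Rubi, Bedeaux and Kjelstrup \cite{RBK} extended Hill's method to irreversible stretching. For each experiment they obtained an entropy production and a linear law of the form
\begin{equation}
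T\sigma=(f_{ext}-f)\frac{dl}{dt},\qquad f_{ext}-f=\xi\frac{dl}{dt} \label{law}
\end{equation}
where $f_{ext}$ is the applied force, $f$ the equilibrium tension, and $l$ the controlled length or the mean length. There are therefore two friction coefficients, $\xi_l$ for length control and $\xi_f$ for force control. These authors argued that the two laws merge in the thermodynamic limit. Their theory does not give either coefficient, nor a relation between them.

Later simulations of polyethylene oxide by Bering et al.\ \cite{Bering} showed that the coefficients can differ by a factor of two for a short molecule, and by less for a longer one. Analytical results exist for harmonic chains \cite{Dhar}, \cite{Speck}, recently including internal friction \cite{Kailasham}, but for these chains $\xi_l$ and $\xi_f$ coincide, as we shall see. Anharmonic chains have been treated in the hydrodynamic limit \cite{Olla}, which discards finite-size terms. Linear response theory expresses each coefficient through a time correlation function \cite{Sekimoto}, \cite{Sivak}, or as the solution of a transport problem \cite{Chenna}, \cite{Zhong}. For an anharmonic chain these are many-body problems with different boundary conditions in the two ensembles. To our knowledge, neither the size nor the sign of $\xi_f-\xi_l$ has been derived from them.

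Our aim is to supply the missing relation. For a chain of isotropic bonds in three dimensions, damped by a solvent, we will show that to first order in the inverse number of bonds
\begin{equation}
\frac{\xi_f}{\xi_l}\simeq 1+\left(\frac{d\Delta_\parallel}{dl}\right)^2+2\left(\frac{d\Delta_\perp}{dl}\right)^2 \label{intro}
\end{equation}
Here $\Delta_\parallel^2=k_BT\,dl/df$ and $\Delta_\perp^2=k_BT\,l/f$ are the equilibrium variances of the position of the free end, along and across the force. The precise statement, with its error bound, is Eq.~(\ref{main}). It relates two transport coefficients through static quantities only.

We proceed in the following order. Section 2 defines the chain and its two ensembles. In Section 3 we recall how the friction coefficients follow from a principle of least dissipation. In Section 4 we separate the motion of the chain into an affine part and a remainder, and prove that the remainder dissipates little. The two coefficients are calculated and compared in Section 5. The conclusions discuss the scope of the result, and two auxiliary estimates are derived in the appendices.

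\section{The chain and its equilibrium ensembles}

Consider beads at positions $x_0=0,x_1,\dots,x_N$ in $d$ dimensions, with bond vectors $r_i=x_i-x_{i-1}$ and energy
\begin{equation}
U=\sum_{i=1}^N V(r_i)
\end{equation}
We measure energies in units of $k_BT$, unless this factor is displayed. The bond potential may belong to any of the following classes.
\begin{itemize}
\item[(a)] $V$ is finite on a convex open domain, on which its Hessian is bounded below by a positive constant. This includes finitely extensible springs.
\item[(b)] $V=V_c+W$, where the Hessian of $V_c$ lies everywhere between two positive constants, and $W$ and its first and second derivatives are bounded. This includes smooth bonds with a rest length, and bonds with several stable conformations.
\item[(c)] $d=1$ and $V=V_c+W$, where $V_c''$ is bounded below by a positive constant, and $W$ and $W'$ are bounded. This includes the quartic double well.
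\end{itemize}
We also assume that $e^{-V}$ is continuously differentiable in the whole space and that $\int|\nabla V|^4e^{-V+f\cdot r}dr$ is finite for every $f$. For the FENE spring, $V=-q\ln(1-|r|^2/R^2)$, this means $q>3$.

In the isotensional ensemble a force $f$ acts on the last bead. The bonds are then independent, with distribution, mean and covariance matrix
\begin{equation}
\nu(r)\propto e^{-V(r)+f\cdot r},\qquad a=\av{r}_\nu,\qquad C=\av{yy^{T}}_\nu=\frac{\partial a}{\partial f}
\end{equation}
where $y=r-a$. The mean end-to-end vector is $l=Na$. In the isometric ensemble the last bead is clamped at $x_N=l$, and the distribution is the previous one conditioned on $\sum_iy_i=0$. We compare the ensembles at the same $l$. Their averages carry the subscripts $f$ and $l$, and a formula without subscript holds for both.

The letters $K$ and $c$ denote positive constants which may change from line to line. They may depend on $V$, $d$ and $a$, but not on the number of bonds or on the friction.

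We will need one property of the equilibrium fluctuations. For $m$ bonds conditioned on their sum, every function $F$ obeys the Poincar\'e inequality
\begin{equation}
\Var F\le K\av{|\nabla_rF|^2} \label{P0}
\end{equation}
with $K$ independent of $m$ and of the value of the sum. The gradient is taken with respect to the bonds, within the constraint. For class (a) this is the inequality of Brascamp and Lieb \cite{BL}, since a lower bound on the Hessian survives restriction to a hyperplane. For class (c) it follows from Theorem 1.6 of Menz and Otto \cite{MO}, which gives the stronger logarithmic Sobolev inequality with the same uniformity and extends a result of Caputo \cite{Caputo}. For class (b) we prove it in Appendix B.

Equation (\ref{P0}) also holds without the constraint. It holds for a single bond, because a bounded change of the potential changes the constant by a bounded factor \cite{HS}, and it passes to products with the same constant.

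Displacements of the beads are partial sums of those of the bonds, so that $|\delta x|\le m|\delta r|$. In terms of the beads, Eq.~(\ref{P0}) therefore gives
\begin{equation}
\Var F\le Km^2\sum_{j\ \mathrm{free}}\av{|\nabla_jF|^2} \label{P}
\end{equation}
where $\nabla_j=\partial/\partial x_j$ and the sum runs over the beads that are not held fixed.

\section{Entropy production in slow stretching}

We take the motion to be overdamped, with a friction force $-\sum_j\Gamma_{ij}\dot x_j$ on bead $i$ and the corresponding thermal noise. The $N\times N$ matrix $\Gamma$ is symmetric, positive definite and independent of the configuration, but otherwise arbitrary. Its largest eigenvalue is $\gamma_{max}$. A free-draining chain has $\Gamma_{ij}=\gamma\delta_{ij}$. Internal friction and preaveraged hydrodynamic interactions give off-diagonal elements.

The distribution $P(x,t)$ of an ensemble of replicas obeys a continuity equation with a velocity field $w$. For the free beads this field is driven by the gradient of a chemical potential \cite{mnet}
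\begin{equation}
(\Gamma w)_i=-\nabla_i\ln\frac{P}{P_0} \label{FP}
\end{equation}
where $P_0$ is the equilibrium distribution for the present value of the controlled variable. In the isometric experiment $w_N=dl/dt$, and the mean applied force is the average over $P$ of $\nabla_NU+(\Gamma w)_N$. Subtracting the rate of change of the free energy $\int P(U+\ln P)dx$ from the power supplied, one finds in both experiments
\begin{equation}
T\sigma=\int P\,w\cdot\Gamma w\,dx
\end{equation}

Let now $dl/dt=\dot l\,e$, with $e$ a unit vector and $\dot l$ small. The linear law (\ref{law}) refers to the first order in $\dot l$ at fixed $N$. To this order we write $P=P_0(1-\dot l\phi)$ with $\av{\phi}=0$, and $w=\dot l\,v$. Equation (\ref{FP}) becomes $(\Gamma v)_i=\nabla_i\phi$ for the free beads. The continuity equation becomes
\begin{equation}
\av{v\cdot\nabla F}=\frac{d\av{F}}{dl} \label{cont}
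\end{equation}
for all smooth functions $F(x_1,\dots,x_N)$ which, with their gradients, grow at most polynomially. The derivative is taken along $e$, and $v_N=e$ in the isometric case. The entropy production is $T\sigma=\xi\dot l^2$, with $\xi=\av{v\cdot\Gamma v}$.

This $\xi$ is the coefficient in Eq.~(\ref{law}). To see it we apply Eq.~(\ref{cont}) to $F=\phi$, regarded as a fixed function of the free beads. In the isometric case $d\av{\phi}/dl=-\av{\phi\,e\cdot\nabla_NU}$, and hence
\begin{equation}
e\cdot(f_{ext}-f)=\dot l\av{e\cdot(\Gamma v)_N-\phi\,e\cdot\nabla_NU}_l=\dot l\av{v\cdot\Gamma v}_l
\end{equation}
In the isotensional case the mean length lags behind its equilibrium value by $\dot l\av{\phi x_N}_f$. The tension $f$ which corresponds to the actual mean length then satisfies
\begin{equation}
e\cdot(f_{ext}-f)=\dot l\,e\cdot(NC)^{-1}\av{\phi x_N}_f=\dot l\,\frac{d\av{\phi}_f}{dl}=\dot l\av{v\cdot\Gamma v}_f
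\end{equation}

If $\tilde v$ is any other solution of Eq.~(\ref{cont}), then $\av{(\tilde v-v)\cdot\Gamma v}=\av{(\tilde v-v)\cdot\nabla\phi}=0$. It follows that
\begin{equation}
\xi=\min\left\{\av{v\cdot\Gamma v}:\ v\text{ satisfies Eq.~(\ref{cont})}\right\} \label{min}
\end{equation}
This is the known identification of the linear-response friction \cite{Sivak} with the cost of optimal transport \cite{BB}, \cite{Chenna}, \cite{Zhong}, written so as to include a moving clamp. The rest of the paper evaluates this minimum.

\section{Affine and non-affine motion of the chain}

Stretching changes both the mean value of a bond and its covariance. We first construct the simplest motion that accounts for these two changes. We then show that all the remaining changes in the distribution can be produced at little cost.

\subsection{The affine motion}

Let a prime denote the derivative with respect to $s$ at $s=0$ when the mean bond is $a+se$, so that $\av{F}'=N\,d\av{F}/dl$ and $f'=C^{-1}e$. Since $C$ is positive definite, there is a unique symmetric matrix $M$ such that
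\begin{equation}
MC+CM=C' \label{M}
\end{equation}
With it we define the dimensionless number
\begin{equation}
B=\Tr(MCM)\ge0 \label{B}
\end{equation}
The same expression is known as the transport metric on covariance matrices \cite{Gelbrich}. We give each bond the velocity $b(r)=e+My$. The beads then have the velocities
\begin{equation}
u_i=ie+Mz_i,\qquad z_i=x_i-ia
\end{equation}
In the isometric ensemble $z_N=0$, so that $u_N=Ne$, as the clamp requires. Because $\Gamma$ and $M$ are symmetric, the friction force of this motion is the gradient of a quadratic polynomial
\begin{equation}
\Gamma u=\nabla Q,\qquad Q=\sum_{i,j}\Gamma_{ij}\left(ie+\tfrac12Mz_i\right)\cdot z_j \label{Q}
\end{equation}

To find how far $u/N$ is from solving Eq.~(\ref{cont}), we calculate the average of $F$ at mean bond $a+se$ with the change of variables $r_i\to r_i+sb(r_i)$. This map has a constant Jacobian, and it carries the constraint $x_N=Na$ into $x_N=N(a+se)$. Differentiating at $s=0$, we obtain in both ensembles
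\begin{equation}
\av{F}'=\av{u\cdot\nabla F}+\Cov(F,H),\qquad H=\sum_{i=1}^Nh(r_i) \label{res}
\end{equation}
with
\begin{equation}
h(r)=(C^{-1}e)\cdot y-b(r)\cdot\left(\nabla V(r)-f\right)+\Tr M
\end{equation}
In the isometric case the differentiation gives only the term $-b\cdot\nabla V$. The other terms of $h$ add up to a constant on the constraint and do not affect the covariance.

Our assumptions give $\av{h^4}_\nu<\infty$, and a partial integration gives $\av{h}_\nu=0$. For a single free bond, Eq.~(\ref{res}) reads $\av{Fh}_\nu=\av{F}_\nu'-\av{b\cdot\nabla F}_\nu$. Taking $F=y$ and $F=yy^T$, we find
\begin{equation}
\av{yh}_\nu=e-e=0,\qquad \av{yy^Th}_\nu=C'-MC-CM=0 \label{orth}
\end{equation}
The function $h$ is thus orthogonal to all polynomials of degree two or less. This is the property that makes the remaining motion cheap.

We now write $Nv=u+\omega$. By Eq.~(\ref{res}), condition (\ref{cont}) is equivalent to
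\begin{equation}
\av{\omega\cdot\nabla F}=\Cov(F,H) \label{omega}
\end{equation}
with $\omega_N=0$ in the isometric case. For every such field, Eq.~(\ref{Q}) gives $\av{\omega\cdot\Gamma u}=\Cov(Q,H)$. Equation (\ref{min}) then takes the exact form
\begin{equation}
N^2\xi=\av{u\cdot\Gamma u}+2\Cov(Q,H)+\min_\omega\av{\omega\cdot\Gamma\omega} \label{split}
\end{equation}

\subsection{Averages in a segment of given extension}

The last two terms of Eq.~(\ref{split}) involve averages over $m$ independent bonds conditioned on the value of $S=y_1+\dots+y_m$. Let $p_m$ be the density of $S$ and $\varphi(k)=\av{e^{ik\cdot y}}_\nu$. We use the classical local limit bounds
\begin{equation}
|\varphi(k)|\le e^{-c\min(1,|k|^2)},\qquad \int|\varphi|^2dk\le K \label{char}
\end{equation}
\begin{equation}
p_m(S)\le Km^{-d/2},\qquad p_m(0)\ge cm^{-d/2} \label{llt}
\end{equation}
the last of which holds for $m$ at least equal to a constant $m_0\ge4$. They are derived in Appendix A. They hold uniformly for the distributions $\nu_\theta=e^{\theta\cdot y}\nu/Z_\theta$ with $|\theta|\le1$, each centered at its own mean. From here on $N\ge m_0$.

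We say that a function $\psi(r)$ with $\av{\psi^2}_\nu<\infty$ has order $n$ if it is orthogonal to all polynomials of degree less than $n$. By Eq.~(\ref{orth}), $h$ has order three. Consider $j=1$ or $2$ such functions, whose orders add up to $n$. We claim that there is an $\epsilon>0$ such that, for $m\ge m_0$ and $|S|\le\epsilon m$,
\begin{equation}
\left|\av{\,\prod_{i=1}^j\psi_i(r_i)\,\Big|\,S}\right|\le K\left(\frac{|S|}{m}+\frac{1}{\sqrt m}\right)^n \label{equiv}
\end{equation}
where $K$ also depends on the functions.

To prove this, choose $\theta$ so that the mean of $y$ under $\nu_\theta$ is $S/m$. Since $C$ is invertible, this is possible for small $\epsilon$, with $|\theta|\le K|S|/m\le1$. Replacing $\nu$ by $\nu_\theta$ does not change the conditional distribution. Fourier inversion then gives
\begin{equation}
\av{\,\prod_{i=1}^j\psi_i(r_i)\,\Big|\,S}=\frac{1}{p_{m,\theta}(S)}\int\frac{dk}{(2\pi)^d}\,e^{-ik\cdot S}\,\varphi_\theta(k)^{m-j}\prod_{i'=1}^j\frac{\widehat\psi_{i'}(\theta+ik)}{Z_\theta}
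\end{equation}
Here $\widehat\psi(\zeta)=\av{\psi e^{\zeta\cdot y}}_\nu$, and $p_{m,\theta}$ and $\varphi_\theta$ refer to $\nu_\theta$. We have $Z_\theta\ge1$. We also have $p_{m,\theta}(S)\ge cm^{-d/2}$, because $S$ is now the mean of the sum.

The first $n$ terms of the Taylor series of $e^{\zeta\cdot y}$ do not contribute to $\widehat\psi$ if $\psi$ has order $n$. Since $\nu$ has at most Gaussian tails, it follows that $|\widehat\psi(\zeta)|\le K\min(1,|\zeta|^n)$ for $|\mathrm{Re}\,\zeta|\le1$. By Eq.~(\ref{char}), the region $|k|\le1$ then contributes at most $Km^{-d/2}(|\theta|+m^{-1/2})^n$ to the integral, and the region $|k|>1$ at most $Ke^{-cm}$. This proves Eq.~(\ref{equiv}).

Two consequences will be used. The first concerns the isometric average of a function of one bond. Its orthogonal projection on the polynomials of degree one or less has the same average in both ensembles, because $\av{y_1}_l=0$ by symmetry. The rest has order two. Equation (\ref{equiv}) with $m=N$ and $S=0$ therefore gives
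\begin{equation}
\av{\psi(r_1)}_l=\av{\psi}_\nu+O(N^{-1}) \label{one}
\end{equation}
for every square-integrable $\psi$.

The second concerns a segment $I$ of $m$ consecutive bonds, with $S_I=\sum_{i\in I}y_i$. We define
\begin{equation}
H_I=\av{\,\sum_{i\in I}h(r_i)\,\Big|\,S_I}=m\,h_m(S_I),\qquad h_m(S)=\av{h(r_1)\,|\,S}
\end{equation}
For $|S|\le\epsilon m$ we use Eq.~(\ref{equiv}) with $n=3$, together with $\av{|S|^6}_f\le Km^3$. This region contributes at most $Km^{-3}$ to $\av{h_m^2}_f$. The other region has probability at most $Ke^{-cm}$, and $\av{h_m^4}_f\le\av{h^4}_\nu$ by Jensen's inequality. Its contribution is therefore exponentially small, by the Schwarz inequality. We arrive at
\begin{equation}
\av{H_I^2}\le\frac{K}{m} \label{block}
\end{equation}
in the isotensional ensemble. The finitely many values $m<m_0$ are included by enlarging $K$.

In the isometric ensemble the distribution of the bonds of $I$ is the isotensional one multiplied by $p_{N-m}(-S_I)/p_N(0)$. By Eq.~(\ref{llt}) this factor is at most $K$ when $m\le\lceil N/2\rceil$. For such segments Eq.~(\ref{block}) holds in both ensembles.

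\subsection{Dissipation of the non-affine motion}

We will now show that in both ensembles
\begin{equation}
|\Cov(F,H)|\le K\sqrt N\,\ln N\left(\sum_{j\ \mathrm{free}}\av{|\nabla_jF|^2}\right)^{1/2} \label{key}
\end{equation}
The argument adapts the multiscale method by which Gon\c{c}alves and Jara proved the second-order Boltzmann-Gibbs principle \cite{GJ}, and which has been applied to chains of diffusing particles in Ref.~\cite{DGP}.

We cut the chain into two segments whose numbers of bonds differ by at most one, and repeat the operation on each segment until only single bonds are left. This takes at most $\lceil\log_2N\rceil$ generations. When a segment $I$ of $m$ bonds is cut into $I_1$ and $I_2$, we put $D_I=H_{I_1}+H_{I_2}-H_I$. For a single bond $H_I=h(r_i)$, so the sum over all segments that are cut telescopes
\begin{equation}
H=H_{chain}+\sum_ID_I \label{tele}
\end{equation}
where $H_{chain}$ is $H_I$ for the whole chain.

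Let us fix all beads except those in the interior of $I$. In either ensemble the bonds of $I$ are then distributed as $m$ bonds conditioned on their sum. The conditional average of $H_{I_1}+H_{I_2}$ is $H_I$, and that of $D_I$ is zero. The two halves have at least $m/3$ and at most $\lceil N/2\rceil$ bonds, so Eq.~(\ref{block}) gives
\begin{equation}
\av{D_I^2}\le\av{(H_{I_1}+H_{I_2})^2}\le\frac Km
\end{equation}
In $\av{FD_I}$ we may subtract from $F$ its conditional average. The Schwarz inequality and Eq.~(\ref{P}) then yield
\begin{equation}
|\av{FD_I}|\le K\sqrt m\left(\sum_{j\ \mathrm{inside}\ I}\av{|\nabla_jF|^2}\right)^{1/2}
\end{equation}
The segments of one generation are disjoint and contain at most $N$ bonds in total. By the Schwarz inequality for the sum over these segments, each generation contributes at most $K\sqrt N\,(\sum_{j\ \mathrm{free}}\av{|\nabla_jF|^2})^{1/2}$.

The term $H_{chain}$ is a constant in the isometric ensemble. In the isotensional ensemble its covariance with $F$ obeys the same bound as one generation, by Eqs.~(\ref{P}) and (\ref{block}) with $m=N$. Adding all contributions we obtain Eq.~(\ref{key}).

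Equation (\ref{key}) states that $\Cov(F,H)$ is a bounded linear functional of the gradient of $F$ with respect to the free beads. By the Riesz representation theorem there is a field $\omega$, acting on the free beads only, which satisfies Eq.~(\ref{omega}) and has $\av{|\omega|^2}\le KN\ln^2N$. We conclude that
\begin{equation}
0\le\min_\omega\av{\omega\cdot\Gamma\omega}\le K\gamma_{max}N\ln^2N \label{rest}
\end{equation}

\section{Friction in single-molecule measurements}

It remains to evaluate the first two terms of Eq.~(\ref{split}). The friction matrix enters them through the combinations
\begin{equation}
\xi_0=\frac1{N^2}\sum_{i,j}\Gamma_{ij}\,ij,\qquad \eta=\frac1{N^2}\sum_{i,j}\Gamma_{ij}G_{ij},\qquad G_{ij}=\min(i,j)-\frac{ij}{N}
\end{equation}
The first is the friction of a uniform extension without fluctuations. The matrix $G$ is non-negative and has trace $(N^2-1)/6$, so that $0\le\eta\le\gamma_{max}/6$. Since $\av{z_i}=0$ in both ensembles, we have
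\begin{equation}
\av{u\cdot\Gamma u}=N^2\xi_0+\sum_{i,j}\Gamma_{ij}\Tr\left(M\av{z_iz_j^T}M\right) \label{uu}
\end{equation}

\subsection*{Isometric experiments}

With the end clamped, the bonds are exchangeable and the $y_i$ add up to zero. Therefore $\av{y_1y_2^T}_l=-\av{y_1y_1^T}_l/(N-1)$, and
\begin{equation}
\av{z_iz_j^T}_l=\frac{N}{N-1}\,G_{ij}\av{y_1y_1^T}_l \label{bridge}
\end{equation}
By Eq.~(\ref{one}) the last average is $C+O(N^{-1})$. Equation (\ref{uu}) becomes
\begin{equation}
\av{u\cdot\Gamma u}_l=N^2(\xi_0+B\eta)+O(\gamma_{max}N)
\end{equation}

Since $H$ is symmetric in the bonds, we also have $\Cov_l(y_i,H)=0$, so the linear part of $Q$ does not contribute to the cross term. For the quadratic part, the counting that led to Eq.~(\ref{bridge}) gives
\begin{equation}
2\Cov_l(Q,H)=\frac{N^3\eta}{N-1}\Cov_l(y_1\cdot My_1,H) \label{cross}
\end{equation}
In the last covariance we may replace $y\cdot My$ by the polynomial $g$ obtained by subtracting its projection on the polynomials of degree one or less. Then
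\begin{equation}
\Cov_l(g(r_1),H)=\av{g(r_1)h(r_1)}_l+(N-1)\av{g(r_1)h(r_2)}_l-N\av{g(r_1)}_l\av{h(r_1)}_l
\end{equation}
The product $gh$ is square integrable, and $\av{gh}_\nu=0$ by Eq.~(\ref{orth}). The first term is therefore $O(N^{-1})$ by Eq.~(\ref{one}). Since $g$ has order two and $h$ order three, the other two terms are $O(N^{-3/2})$ by Eq.~(\ref{equiv}). The cross term (\ref{cross}) is thus $O(\gamma_{max}N)$. With Eqs.~(\ref{split}) and (\ref{rest}) we obtain
\begin{equation}
\xi_l=\xi_0+B\eta+O\left(\gamma_{max}\frac{\ln^2N}{N}\right) \label{xil}
\end{equation}

\subsection*{Isotensional experiments}

With the force controlled, the bonds are independent and
\begin{equation}
\av{z_iz_j^T}_f=\min(i,j)\,C=\left(G_{ij}+\frac{ij}{N}\right)C
\end{equation}
As a function of any one bond, $Q$ is a polynomial of degree at most two. Equation (\ref{orth}) then shows that $\Cov_f(Q,H)=0$ exactly. We find
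\begin{equation}
\xi_f=\left(1+\frac BN\right)\xi_0+B\eta+O\left(\gamma_{max}\frac{\ln^2N}{N}\right) \label{xif}
\end{equation}
with a remainder that is non-negative. The new term comes from the fluctuations of the free end. These are spread uniformly along the chain, just as the mean extension is, and so they meet the same friction $\xi_0$.

\subsection*{Comparison of the two experiments}

Combining Eqs.~(\ref{xil}) and (\ref{xif}), and using $\eta\le\gamma_{max}/6$, we arrive at our main result. For every bond potential admitted in Section 2, every force, every friction matrix and all $N\ge m_0$,
\begin{equation}
\left|\,\xi_f-\left(1+\frac BN\right)\xi_l\,\right|\le K\gamma_{max}\frac{\ln^2N}{N} \label{main}
\end{equation}
where $B$ is the equilibrium quantity (\ref{B}), and $K$ and $m_0$ do not depend on $N$ or $\Gamma$.

Equation (\ref{cont}) fixes $\av{v_i}=ie/N$, so that $\xi_l\ge\xi_0$ by convexity. For $B>0$ the correction $B\xi_l/N$ therefore dominates the remainder whenever $\xi_0\gg\gamma_{max}\ln^2N$. This is the sense in which the drag of the solvent must dominate. The condition holds for long free-draining chains, with or without a fixed internal friction, since $\xi_0$ then grows as $N$. It also holds for a preaveraged mobility $\Gamma^{-1}$ which is bounded below and whose elements decay as $|i-j|^{-1/2}$ or faster. The eigenvalues of such a mobility are $O(\sqrt N)$, so $\xi_0$ grows at least as $\sqrt N$. In all these cases $N(\xi_f/\xi_l-1)$ tends to the same limit $B$.

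For isotropic bonds stretched along the force, $C$ and $M$ are diagonal in the same axes. The position of the free end has variance $\Delta_\parallel^2=k_BT\,dl/df$ along the force and $\Delta_\perp^2=k_BT\,l/f$ in each transverse direction, where $l$ and $f$ now denote magnitudes. Equation (\ref{M}) gives the elements $\Delta'/\Delta$ for $M$, and hence
\begin{equation}
\frac BN=\left(\frac{d\Delta_\parallel}{dl}\right)^2+(d-1)\left(\frac{d\Delta_\perp}{dl}\right)^2 \label{widths}
\end{equation}
which leads to Eq.~(\ref{intro}). In terms of the isotensional compliance $\chi=dl/df$ this reads
\begin{equation}
\frac BN=\frac{k_BT}{4}\left[\frac{1}{\chi^3}\left(\frac{d\chi}{df}\right)^2+(d-1)\frac{(l-f\chi)^2}{f^3\,l\,\chi^2}\right] \label{curve}
\end{equation}
The right hand side can be read from a measured force-extension curve, without knowing the number of bonds. To the same accuracy as Eq.~(\ref{main}), the entropy productions of the two experiments are
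\begin{equation}
T\sigma_l=\xi_l\left(\frac{dl}{dt}\right)^2,\qquad
T\sigma_f\simeq\xi_l\left[\left(\frac{dl}{dt}\right)^2+\left(\frac{d\Delta_\parallel}{dt}\right)^2+(d-1)\left(\frac{d\Delta_\perp}{dt}\right)^2\right] \label{sigmas}
\end{equation}
A single friction coefficient thus describes both experiments, provided that the rates of change of the widths are counted as additional fluxes.

For the free-draining chain the sums are $\xi_0=\gamma(N+1)(2N+1)/6N$ and $\eta=\gamma(N^2-1)/6N^2$. Up to terms of order $\gamma N^{-1}\ln^2N$,
\begin{equation}
\xi_l=\gamma\left(\frac N3+\frac12+\frac B6\right),\qquad \xi_f=\gamma\left(\frac N3+\frac12+\frac B2\right) \label{rouse}
\end{equation}
The common leading term is the value known for harmonic chains \cite{Speck}. The ratio of the coefficients tends to one, as argued in Ref.~\cite{RBK}. Their difference, however, survives the thermodynamic limit
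\begin{equation}
\lim_{N\to\infty}(\xi_f-\xi_l)=\frac{\gamma B}{3} \label{limit}
\end{equation}

For harmonic bonds $M=0$ and $h=0$, so that $\xi_l=\xi_f=\xi_0$ for every $N$. Conversely, suppose that for isotropic bonds $B$ vanishes on an interval of forces. By Eq.~(\ref{curve}), $\chi$ is constant there, and by analyticity it is constant for all forces. The Laplace transform of $e^{-V}$ is then Gaussian and $V$ is harmonic. Harmonic bonds are thus the only isotropic ones for which the limit (\ref{limit}) vanishes over a range of forces.

\subsection*{Two solvable cases}

The relation can be checked independently on a model outside the classes of Section 2. Take $d=1$ and $\nu(r)\propto r^{\alpha-1}e^{-(f_0-f)r}$ for $r>0$, with $\alpha\ge1$ and $f<f_0$. A change of the force, or of the clamped length, only rescales all the coordinates. The field $v=x/l$ therefore solves Eq.~(\ref{cont}) in both ensembles. It is the minimizer, because $\Gamma v$ is a gradient, and so $\xi=\av{x\cdot\Gamma x}/l^2$. For gamma-distributed bonds the ratios $x_i/x_N$ are independent of $x_N$. It follows that
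\begin{equation}
\frac{\xi_f}{\xi_l}=\frac{\av{x_N^2}_f}{l^2}=1+\frac1{\alpha N}
\end{equation}
Here $\Delta_\parallel=l/\sqrt{\alpha N}$, so that $B=1/\alpha$. The ratio is exactly $1+B/N$, for every friction matrix and down to a single bond.

The second case shows that the remainder in Eq.~(\ref{xif}) has the correct power of $N$. Take $d=1$ and internal friction only, $v\cdot\Gamma v=\gamma\sum_i(v_i-v_{i-1})^2$ with $v_0=0$, for which $\gamma_{max}\le4\gamma$. Under force control the bonds move independently, and $\xi_f=\gamma\av{b_*^2}_\nu/N$, where $b_*(r)$ solves Eq.~(\ref{cont}) for a single bond. The explicit terms of Eq.~(\ref{xif}) add up to $\gamma(1+B)/N=\gamma\av{b^2}_\nu/N$. Equation (\ref{orth}) gives $\av{(b_*-b)b}_\nu=0$, so the remainder equals $\gamma\av{(b_*-b)^2}_\nu/N$. This is positive unless $h=0$. For a general friction matrix, only the logarithmic factor in that estimate could therefore be improved.

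\section{Conclusions}

We have calculated the friction coefficients of the isometric and isotensional force-flux laws for an anharmonic chain, including their first finite-size corrections. When solvent drag dominates, their ratio is fixed to first order by the equilibrium force-extension curve. This is a counterpart, for a transport coefficient, of the relations that connect equilibrium averages in different ensembles.

The origin of the difference is simple. Under force control the replicas have different lengths, and the spread of these lengths changes during the stretching unless the molecule is harmonic. This motion meets the same friction as the mean extension and adds the non-negative terms of Eq.~(\ref{sigmas}) to the entropy production. Changes in the higher moments of the bonds cost only the remainder in Eq.~(\ref{main}).

The derivation concerns the linear regime and ideal control of the end-to-end vector or of the force. It assumes identical bonds without bending or excluded-volume energy, and a friction matrix that does not depend on the configuration. It therefore does not give a quantitative account of the atomistic simulations of short molecules in Ref.~\cite{Bering}, although it shares with them a relative difference that decreases with size. Equations (\ref{main}) and (\ref{curve}) can be tested by measuring, for one molecule, the equilibrium curve and the dissipation under both kinds of control.

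\appendix

\section{Local limit bounds}

We derive Eqs.~(\ref{char}) and (\ref{llt}) by the standard Fourier method \cite{BR}, in the uniform form that we need. Let $y_1,\dots,y_m$ be independent centered vectors, not necessarily identically distributed, whose densities and third absolute moments have a common bound. All constants below depend only on this bound and on $d$.

Plancherel's theorem gives $\int|\varphi_i|^2dk\le K$. Let $Y$ be the difference of two independent copies of $y_i$. It has a bounded density, and it lies in a ball of fixed radius with probability at least $1/2$. The part of this ball in which $k\cdot Y$ is within $\delta\min(1,|k|)$ of a multiple of $2\pi$ has volume at most $K\delta$. For a small fixed $\delta$ it has probability at most $1/4$. Hence
\begin{equation}
1-|\varphi_i(k)|^2=\av{1-\cos k\cdot Y}\ge c\min(1,|k|^2)
\end{equation}
This proves Eq.~(\ref{char}), and it also bounds the covariance matrices from below.

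For $m\ge2$ the density of the sum is the Fourier integral of $\prod_i\varphi_i$. The region $|k|>1$ contributes at most $Ke^{-cm}$, and for $|k|\le1$ the integrand is bounded by $e^{-cm|k|^2}$. This gives the upper bound in Eq.~(\ref{llt}), which for $m=1$ holds by assumption.

For the lower bound put $k=\kappa/\sqrt m$, and let $\overline C$ be the mean of the covariance matrices. Because the third moments are bounded, $\prod_i\varphi_i-\exp(-\kappa\cdot\overline C\kappa/2)$ tends to zero uniformly on bounded sets of $\kappa$. The previous bounds control the tails. Therefore $m^{d/2}p_m(0)-[\det(2\pi\overline C)]^{-1/2}$ tends to zero uniformly, which completes the proof.

\section{The Poincar\'e inequality for non-convex bonds}

We prove Eq.~(\ref{P0}) for class (b) with Eldan's method of stochastic localization \cite{Eldan}, \cite{CE}. Let $\mu$ be the distribution of $r=(r_1,\dots,r_m)$ conditioned on the sum. For $m$ below any fixed bound the inequality follows from Refs.~\cite{BL} and \cite{HS}, since $\sum_iW(r_i)$ is then uniformly bounded. We may thus take $m$ large. Choose $t_*>0$ such that the Hessian of $V+t_*|r|^2/2$ is at least one, and define for $0\le t\le t_*$
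\begin{equation}
\mu_{t,\theta}\propto\exp\left[\sum_i\left(\theta_i\cdot r_i-\frac t2|r_i|^2\right)\right]\mu
\end{equation}

We first show that the covariance matrix of $\mu_{t,\theta}$ is bounded by a constant $K$, for all $\theta$ and all values of the sum. This distribution is that of independent bonds with densities $\nu_i\propto\exp(-V-t|r|^2/2+\theta_i\cdot r)$, conditioned on their sum. Adding a common vector to all the $\theta_i$ leaves it unchanged. Since the $\nu_i$ are positive everywhere, this vector can be chosen so that their means add up to the prescribed sum.

The convex part of $-\ln\nu_i$ has a Hessian between two fixed positive constants, and $W$ is bounded. Hence $\nu_i\le K\exp(-c|r-r_i^*|^2)$, where $r_i^*$ is the minimum of the convex part. Appendix A therefore applies uniformly to the centered bonds $y_i$. As in Section 4.2, the conditional distribution of either half of the bonds is at most $K$ times their product distribution. For arbitrary vectors $n_i$ we split the sum into its two halves and find
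\begin{equation}
\av{\Big(\sum_in_i\cdot y_i\Big)^2}_{t,\theta}\le K\sum_i\av{(n_i\cdot y_i)^2}_{\nu_i}\le K\sum_i|n_i|^2 \label{covb}
\end{equation}
which is the required bound.

Now draw $r$ from $\mu$ and observe $\theta(t)=tr+\beta(t)$, where $\beta$ is an independent standard Brownian motion. Given the observations up to time $t$, the distribution of $r$ is $\mu_{t,\theta(t)}$. We denote averages over it by the subscript $t$, and the average over the observations by $\mathbb E$. The filtering equation reads $d\av{F}_t=\Cov_t(F,r)\cdot d\tilde\beta$, with $\tilde\beta$ again a standard Brownian motion. Since $\mathbb E\av{F^2}_t$ is constant, we have
\begin{equation}
\frac{d}{dt}\mathbb E\Var_tF=-\mathbb E\,|\Cov_t(F,r)|^2\ge-K\,\mathbb E\Var_tF
\end{equation}
by the Schwarz inequality and Eq.~(\ref{covb}). At time $t_*$ the Hessian of the energy is at least one, and the Brascamp-Lieb inequality applies. We conclude that
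\begin{equation}
\Var_\mu F\le e^{Kt_*}\,\mathbb E\Var_{t_*}F\le e^{Kt_*}\,\mathbb E\av{|\nabla_rF|^2}_{t_*}=e^{Kt_*}\av{|\nabla_rF|^2}_\mu
\end{equation}
which is Eq.~(\ref{P0}).

\begin{thebibliography}{99}

\bibitem{Hill} Hill, T.L. Thermodynamics of Small Systems, Dover: New York, 1994.

\bibitem{Keller} Keller, D.; Swigon, D.; Bustamante, C. Biophys. J. \textbf{2003}, 84, 733.

\bibitem{Suzen} S\"uzen, M.; Sega, M.; Holm, C. Phys. Rev. E \textbf{2009}, 79, 051118.

\bibitem{Manca} Manca, F.; Giordano, S.; Palla, P.L.; Cleri, F. Physica A \textbf{2014}, 395, 154.

\bibitem{Everaers} Everaers, R.; Becker, N.B.; Rosa, A. J. Chem. Phys. \textbf{2021}, 154, 024903.

\bibitem{LPV} Lebowitz, J.L.; Percus, J.K.; Verlet, L. Phys. Rev. \textbf{1967}, 153, 250.

\bibitem{RBK} Rubi, J.M.; Bedeaux, D.; Kjelstrup, S. J. Phys. Chem. B \textbf{2006}, 110, 12733; arXiv:cond-mat/0606361.

\bibitem{Bering} Bering, E.; Kjelstrup, S.; Bedeaux, D.; Rubi, J.M.; de Wijn, A.S. J. Phys. Chem. B \textbf{2020}, 124, 8909.

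\bibitem{Dhar} Dhar, A. Phys. Rev. E \textbf{2005}, 71, 036126.

\bibitem{Speck} Speck, T.; Seifert, U. Eur. Phys. J. B \textbf{2005}, 43, 521.

\bibitem{Kailasham} Kailasham, R. Dissipative response of driven bead-spring-dashpot chains, arXiv:2507.05692.

\bibitem{Olla} Olla, S. Microscopic derivation of an isothermal thermodynamic transformation, Springer Proc. Math. Stat. \textbf{2014}, 75; arXiv:1310.0798.

\bibitem{Sekimoto} Sekimoto, K.; Sasa, S. J. Phys. Soc. Jpn. \textbf{1997}, 66, 3326.

\bibitem{Sivak} Sivak, D.A.; Crooks, G.E. Phys. Rev. Lett. \textbf{2012}, 108, 190602.

\bibitem{Chenna} Chennakesavalu, S.; Rotskoff, G.M. Phys. Rev. Lett. \textbf{2023}, 130, 107101.

\bibitem{Zhong} Zhong, A.; DeWeese, M.R. Phys. Rev. Lett. \textbf{2024}, 133, 057102; arXiv:2404.01286.

\bibitem{BL} Brascamp, H.J.; Lieb, E.H. J. Funct. Anal. \textbf{1976}, 22, 366.

\bibitem{MO} Menz, G.; Otto, F. Ann. Probab. \textbf{2013}, 41, 2182.

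\bibitem{Caputo} Caputo, P. Stochastic Process. Appl. \textbf{2003}, 106, 223.

\bibitem{HS} Holley, R.; Stroock, D. J. Stat. Phys. \textbf{1987}, 46, 1159.

\bibitem{mnet} Reguera, D.; Rubi, J.M.; Vilar, J.M.G. J. Phys. Chem. B \textbf{2005}, 109, 21502.

\bibitem{BB} Benamou, J.-D.; Brenier, Y. Numer. Math. \textbf{2000}, 84, 375.

\bibitem{Gelbrich} Gelbrich, M. Math. Nachr. \textbf{1990}, 147, 185.

\bibitem{GJ} Gon\c{c}alves, P.; Jara, M. Arch. Ration. Mech. Anal. \textbf{2014}, 212, 597.

\bibitem{DGP} Diehl, J.; Gubinelli, M.; Perkowski, N. Commun. Math. Phys. \textbf{2017}, 354, 549.

\bibitem{BR} Bhattacharya, R.N.; Ranga Rao, R. Normal Approximation and Asymptotic Expansions, Wiley: New York, 1976.

\bibitem{Eldan} Eldan, R. Geom. Funct. Anal. \textbf{2013}, 23, 532.

\bibitem{CE} Chen, Y.; Eldan, R. Localization schemes: a framework for proving mixing bounds for Markov chains, arXiv:2203.04163.

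\end{thebibliography}
\end{document}
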